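\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The tree description of the Szlenk index]{A short proof of the tree description \\ of the Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a one-page proof, directly from the definitions, of Causey's description of the Szlenk index of an arbitrary $w^*$ compact set by weak derivatives of trees. The same argument yields the best constants in the underlying inequalities.
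\end{abstract}

\maketitle

\section{Introduction}

Szlenk \cite{Sz} devised his ordinal index to show that no separable reflexive Banach space is universal for the class of all such spaces. In its present form, the index is attached to a $w^*$ compact subset $K$ of a dual space $X^*$, and counts how many times the relatively open pieces of small diameter must be removed before $K$ is exhausted. It is often more convenient to work in $X$ itself. Alspach, Judd, and Odell \cite{AJO} showed that if $X$ is separable and does not contain $\ell_1$, the index of $B_{X^*}$ can be read off from weakly null trees in $X$. Causey treated further subsets of duals of separable spaces in \cite{C2}, and then removed all restrictions on $X$ and $K$ in \cite[Theorem 2.2]{C}. His theorem has since been applied to tensor products, convex hulls, and the $w^*$ dentability index \cite{C3, C4}.

The proof in \cite{C}, which is the only proof of the general statement known to us, goes through explicit trees. An index tree is built for each ordinal. One lemma places a point of a Szlenk derived set at the root of a tree of functionals, and a second shows that weak derivatives are detected by trees of vectors. A recursion along branches then converts the first kind of tree into the second, passing to a subnet at each node and controlling the accumulated error by a summable sequence.

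The purpose of this note is to show that all of these constructions can be omitted. The requirement that a functional be \emph{strictly} greater than $\ee$ on finitely many given vectors is $w^*$ open. It can therefore be built into the neighborhood on which the Szlenk derivation is tested, and the resulting inductive statement reproduces itself with the same $\ee$. Apart from transfinite induction, we use only the compactness of $K$ and the total boundedness of bounded subsets of $\rr^n$. The ingredients retained from earlier work are identified in the remark following Lemma \ref{key}. The proof is complete at the end of Section 3. In Section 4 we find the optimal constants and recover the more general lemma from which the hard implication is deduced in \cite{C}.

\section{Definitions and the main theorem}

Our notation is that of \cite{C}. Let $X$ be a real Banach space with closed unit ball $B_X$. The set of finite sequences in $B_X$, including the empty sequence $\varnothing$, is $B_X^{<\nn}$, and $t\cat x$ is the sequence $t$ followed by the vector $x$. For $f\in X^*$, the phrase ``$f\geqslant \ee$ on $t$'' means that $f(x)\geqslant \ee$ for every term $x$ of $t$, and likewise for ``$f>\ee$ on $t$''. Both hold vacuously if $t=\varnothing$.

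For $K\subset X^*$ $w^*$ compact and $\ee>0$, let $s_\ee(K)$ be the set of those $f\in K$ such that $K\cap W$ has norm diameter greater than $\ee$ for every $w^*$ open set $W$ containing $f$. Put $s^0_\ee(K)=K$ and $s_\ee^{\xi+1}(K)=s_\ee(s_\ee^\xi(K))$, and take intersections at limit ordinals. These sets are $w^*$ compact and decrease with $\xi$. The least $\xi$ with $s_\ee^\xi(K)=\varnothing$ is $Sz_\ee(K)$, and the \emph{Szlenk index} of $K$ is $Sz(K)=\sup_{\ee>0}Sz_\ee(K)$.

Given $\hhh\subset B_X^{<\nn}$ and a non-empty family $D$ of subsets of $X$, put
$$(\hhh)'_D=\{t\in \hhh: \text{every } U\in D \text{ contains some } x \text{ with } t\cat x\in \hhh\}.$$
The iterates $(\hhh)^\xi_D$ are defined in the same way as above, and $o_D(\hhh)$ is the least $\xi$ with $(\hhh)_D^\xi=\varnothing$. If the derived sets never become empty, $Sz_\ee(K)$ or $o_D(\hhh)$ is given the value $\infty$, which exceeds every ordinal. Thus $Sz_\ee(K)>\xi$ means that $s^\xi_\ee(K)\neq\varnothing$, and $o_D(\hhh)>\xi$ means that $(\hhh)^\xi_D\neq \varnothing$.

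Two families $D$ will occur. For $F\subset X^*$ finite and $\delta>0$, write
$$U(F,\delta)=\{x\in X: |f(x)|<\delta \text{ for all } f\in F\}.$$
The family $\mmm$ of all these sets is a basis of weak neighborhoods of $0$, and for $D=\mmm$ we write $(\hhh)_w^\xi$ and $o_w(\hhh)$. The subfamily $(K,\delta)$ consists of the sets $U(F,\delta)$ with $\delta$ fixed and $F$ a finite subset of $K$. Finally, for non-empty $K$, the tree to be differentiated is
$$\hhh^K_\ee=\{t\in B_X^{<\nn}: \text{some } f\in K \text{ satisfies } f\geqslant \ee \text{ on } t\}.$$

\begin{theorem}[Causey]\label{main} Let $X$ be any Banach space, $K$ a non-empty $w^*$ compact subset of $X^*$, and $\xi$ an ordinal. These conditions are equivalent:
\begin{enumerate}[(i)]
\item $Sz_\ee(K)>\xi$ for some $\ee>0$;
\item $o_w(\hhh^K_\ee)>\xi$ for some $\ee>0$;
\item $o_{(K,\delta)}(\hhh^K_\ee)>\xi$ for some $0<\delta<\ee$.
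\end{enumerate}
Consequently,
$$Sz(K)=\sup_{\ee>0}o_w(\hhh^K_\ee)=\sup_{\ee>\delta>0}o_{(K,\delta)}(\hhh^K_\ee).$$
\end{theorem}

For complex scalars, one compares $\operatorname{Re} f(x)$ with $\ee$ in the definitions. The proof below then holds with real parts inserted in the inequalities and $\mathbb{C}$ in place of $\rr$.

\section{Derived sets and derived trees}

The two derivations can be compared one sequence at a time.

\begin{lemma}\label{key} Let $K\subset X^*$ be non-empty and $w^*$ compact, let $0<\delta<\ee$, and write $\hhh=\hhh^K_\ee$. The following hold for every ordinal $\xi$ and every $t\in B_X^{<\nn}$.
\begin{enumerate}[(i)]
\item If some $f\in s^\xi_{5\ee}(K)$ satisfies $f>\ee$ on $t$, then $t\in (\hhh)^\xi_w$.
\item If $t\in (\hhh)^\xi_{(K,\delta)}$, then some $f\in s^\xi_{\ee-\delta}(K)$ satisfies $f\geqslant \ee$ on $t$.
\end{enumerate}
\end{lemma}

\begin{remark} Part $(i)$ takes the place of Lemmas 3.1, 3.3, and 3.4$(i)$ of \cite{C}. The device of halving the difference of two weakly close vectors is taken from the last of these. It is isolated as a statement about nets by Causey and Dilworth \cite[Section 3]{CD}, and \cite[Lemma 4.6]{AJO} is a sequential forerunner of that statement. Part $(ii)$ is essentially \cite[Lemma 3.4$(ii)$]{C}. We keep Causey's induction for it, but replace the subnets by a standard finite covering argument, as found for instance in \cite[Section 2]{LPR}.
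\end{remark}

\begin{proof} Each part is proved by induction on $\xi$, for all $t$ at once. In each, the case $\xi=0$ follows from the definition of $\hhh$.

$(i)$ The limit case is immediate, since both derivations take intersections there. Assume the statement for $\xi$, put $L=s^\xi_{5\ee}(K)$, and let $f\in s_{5\ee}(L)$ satisfy $f>\ee$ on $t$. As $f\in L$, we have $t\in(\hhh)_w^\xi$. Given $U\in \mmm$, we must extend $t$ within $(\hhh)^\xi_w$ by a vector of $U$.

The finitely many functionals defining $U$ map $B_X$ onto a bounded, hence totally bounded, subset of some $\rr^n$. So there is a finite set $E\subset B_X$ with $B_X\subset E+U$. The set
$$W=\{g\in X^*: g>\ee \text{ on } t, \text{ and } |(g-f)(z)|<\ee/2 \text{ for all } z\in E\}$$
is $w^*$ open and contains $f$. Hence there are $g,h\in L\cap W$ and $y\in B_X$ with $(g-h)(y)>5\ee$. Choose $z\in E$ with $y-z\in U$, and put $x=(y-z)/2$. Then $\pm x\in U\cap B_X$, and
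$$g(x)+h(-x)=\frac{(g-h)(y)-(g-h)(z)}{2}>\frac{5\ee-\ee}{2}=2\ee.$$
Thus $g>\ee$ on $t\cat x$, or $h>\ee$ on $t\cat(-x)$. By the inductive hypothesis, one of these two sequences lies in $(\hhh)^\xi_w$, as required.

$(ii)$ The sets
$$C_\xi(t)=\{f\in s^\xi_{\ee-\delta}(K): f\geqslant \ee \text{ on } t\}$$
are $w^*$ compact and decrease with $\xi$. We must show that $C_\xi(t)\neq\varnothing$ whenever $t\in (\hhh)^\xi_{(K,\delta)}$. At a limit ordinal $\xi$ this follows from compactness, since $C_\xi(t)=\bigcap_{\zeta<\xi}C_\zeta(t)$.

Assume the statement for $\xi$, let $t\in (\hhh)^{\xi+1}_{(K,\delta)}$, and suppose that $C_{\xi+1}(t)=\varnothing$. Then every point of $C_\xi(t)$ has a relatively $w^*$ open neighborhood in $C_\xi(t)$ of diameter at most $\ee-\delta$. By compactness, there is a finite set $F\subset C_\xi(t)\subset K$ with
$$C_\xi(t)\subset F+(\ee-\delta)B_{X^*}.$$
Since $U(F,\delta)\in (K,\delta)$, there is $x\in U(F,\delta)\cap B_X$ with $t\cat x\in (\hhh)^\xi_{(K,\delta)}$. The inductive hypothesis gives $g\in C_\xi(t)$ with $g(x)\geqslant \ee$. Taking $f\in F$ with $\|g-f\|\leqslant \ee-\delta$, we reach the contradiction
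\[\ee\leqslant g(x)\leqslant f(x)+\|g-f\|<\delta+(\ee-\delta)=\ee.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] For all $0<\delta<\ee$,
\begin{equation}\label{chain} Sz_{5\ee}(K)\leqslant o_w(\hhh^K_\ee)\leqslant o_{(K,\delta)}(\hhh^K_\ee)\leqslant Sz_{\ee-\delta}(K).\end{equation}
Indeed, the first inequality is Lemma \ref{key}$(i)$ with $t=\varnothing$. The second holds because $(K,\delta)\subset \mmm$, so that $(\hhh^K_\ee)^\xi_w\subset(\hhh^K_\ee)^\xi_{(K,\delta)}$ for all $\xi$. The third follows from Lemma \ref{key}$(ii)$. The three inequalities give $(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(i)$, and taking suprema in \eqref{chain} gives the formula for $Sz(K)$.
\end{proof}

\section{Applications}

\subsection{Optimal constants}

The arguments of \cite{C} give the first inequality in \eqref{chain} with any constant greater than $4$ in place of $5$, and the last with any positive $\rho<\ee-\delta$ in place of $\ee-\delta$. Our proof reaches both endpoints, and neither can be passed.

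\begin{proposition}\label{sharp}\leavevmode
\begin{enumerate}[(i)]
\item Lemma \ref{key}$(i)$, and hence \eqref{chain}, holds with $4\ee$ in place of $5\ee$.
\item In \eqref{chain}, the constant $5$ cannot be replaced by any $c\in(0,4)$, and $\ee-\delta$ cannot be replaced by any $\rho>\ee-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof} $(i)$ Only the successor step changes. Put $L=s^\xi_{4\ee}(K)$, let $O$ be the open unit ball of $X$, and choose a finite set $E\subset O$ with $O\subset E+U$. In the definition of $W$, replace the bound $\ee/2$ by the positive number $\ee(1-\|z\|)$. There are $g,h\in L\cap W$ and $y\in O$ with $(g-h)(y)>4\ee$. Choose $z\in E$ with $y-z\in U$, and put $x=(y-z)/(1+\|z\|)$. Again $\pm x\in U\cap B_X$, and
$$g(x)+h(-x)>\frac{4\ee-2\ee(1-\|z\|)}{1+\|z\|}=2\ee.$$
The proof ends as before.

$(ii)$ Let $X=\ell_1$, with unit vectors $e_n$, coordinate functionals $e_n^*$, and summing functional $\one$. Since $(e_n^*)$ is $w^*$ null, both sets $K$ below are $w^*$ compact.

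Given $c\in(0,4)$, choose $\ee>1/2$ with $c\ee<2$, and let $K=\{0\}\cup\{\pm e_n^*:n\in\nn\}$. Every $w^*$ neighborhood of $0$ contains a pair $\pm e_n^*$, so $Sz_{c\ee}(K)>1$. On the other hand, if $x\in B_X\cap U(\{\one\},2\ee-1)$, then
$$2|e_n^*(x)|\leqslant |\one(x)|+\|x\|<2\ee$$
for all $n$. No such $x$ occurs in a member of $\hhh^K_\ee$, so $o_w(\hhh^K_\ee)=1$.

Given $0<\delta<\ee$ and $\rho>\ee-\delta$, choose $a\in(0,\delta)$ with $\ee-a\leqslant\rho$, and let
$$K=\{a\one\}\cup\{a\one+(\ee-a)e_n^*:n\in\nn\}.$$
This set has diameter $\ee-a$, so $Sz_\rho(K)=1$. Each one-term sequence $(e_n)$ lies in $\hhh^K_\ee$, and for finite $F\subset K$ we have $e_n\in U(F,\delta)$ for all large $n$. Hence $o_{(K,\delta)}(\hhh^K_\ee)>1$.
\end{proof}

\subsection{Minkowski sums}

In \cite{C}, the implication $(i)\Rightarrow(ii)$ of Theorem \ref{main} is obtained from a statement about sums of two sets, which is used again later in that paper. This statement also follows from our argument.

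\begin{corollary}[{\cite[Lemma 3.4$(i)$]{C}}] Let $K,L\subset X^*$ be non-empty and $w^*$ compact, and let $0<\ee_0<\ee/4$. If $t\in\hhh^K_\ee$, and some $f\in s^\xi_\ee(L)$ satisfies $|f(x)|<\ee_0$ for every term $x$ of $t$, then $t\in(\hhh^{K+L}_{\ee_0})^\xi_w$.
\end{corollary}

\begin{proof} Choose $g\in K$ with $g\geqslant\ee$ on $t$, so that $g+f>\ee-\ee_0>\ee_0$ on $t$. Szlenk derived sets commute with translations, and they grow when the set is enlarged or the parameter is decreased. Therefore $g+f\in s^\xi_\ee(g+L)\subset s^\xi_{4\ee_0}(K+L)$, and Proposition \ref{sharp}$(i)$ applies.
\end{proof}

\end{document}
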